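\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{subsection}

\begin{document}

\title[The rank of hypergeometric $\mathcal D$-modules]{Critical points and the rank of hypergeometric $\mathcal D$-modules for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li proved that the hypergeometric $\mathcal D$-modules of a reductive group are holonomic, and are integrable connections of explicitly bounded rank over the locus of nondegenerate Laurent polynomials. We give a short proof that does not use the theory of spherical varieties. By semicontinuity in a two-parameter family, the rank is at most a number of critical points on the group, and this number is bounded by a dimension count. We also recover their estimate for hypergeometric exponential sums.
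\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$, a prime $\ell$ invertible in $k$, and a nontrivial character $\psi:k\to\overline{\mathbb Q}_\ell^*$. Representations $\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\ldots,N)$ of a reductive group over $k$ give rise to the \emph{hypergeometric exponential sums}
$$\sum_{g\in G(k)}\psi\Big(\sum_{j=1}^N\mathrm{Tr}(A_j\rho_j(g))\Big),\qquad A_j\in\mathrm{End}(V_j).$$
Fu and Li \cite{FL} estimate these sums by means of a theorem on the analogous $\mathcal D$-modules in characteristic $0$. Our purpose is to give a simpler proof of that theorem.

\subsection{Laurent polynomials on a reductive group}
Let $K$ be an algebraically closed field of characteristic $0$, $G$ a connected reductive group of dimension $d$ over $K$, and $\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\ldots,N)$ representations. Put
$$\mathbb V=\prod_{j=1}^N\mathrm{End}(V_j),\qquad \iota=(\rho_1,\ldots,\rho_N):G\to\mathbb V,\qquad \langle A,B\rangle=\sum_{j=1}^N\mathrm{Tr}(A_jB_j).$$
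Each $A\in\mathbb V$ gives a \emph{Laurent polynomial} $f_A(g)=\langle A,\iota(g)\rangle$. The group $H=G\times G$ acts on $G$ by $(g_1,g_2)g=g_1gg_2^{-1}$ and on $\mathbb V$ by $(g_1,g_2)x=\iota(g_1)x\iota(g_2)^{-1}$.

Choose a maximal torus $T$, with character lattice $\Lambda$, and a system of positive roots $\Phi^+$, with dominant chamber $\mathfrak C\subset\Lambda_{\mathbb R}$. The \emph{Newton polytope at infinity} $\Delta_\infty$ is the convex hull of $0$ and the weights of the $V_j$. For a face $\tau$ of $\Delta_\infty$, let $e(\tau)\in\mathbb V$ act as the identity on the weight spaces with weight in $\tau$, and as zero on the other weight spaces.

\begin{definition}[\cite{FL}]
The Laurent polynomial $f_A$ is \emph{nondegenerate} if, for every nonempty face $\tau$ with $0\notin\tau$, the function $h\mapsto\langle A,he(\tau)\rangle$ has no critical point on $H$. We write $\mathbb V^{\mathrm{gen}}$ for the set of such $A$. It is open by Corollary \ref{cor:gen}.
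\end{definition}

\subsection{Hypergeometric $\mathcal D$-modules}
Let $\pi:G\times\mathbb V\to\mathbb V$ be the projection, let $F(g,A)=f_A(g)$, and let $e^{-F}$ denote $\mathcal O_{G\times\mathbb V}$ with the connection $\mathrm d-\mathrm dF$. The \emph{hypergeometric $\mathcal D$-modules} are the derived direct images
$$\mathcal Hyp_+=\pi_+e^{-F},\qquad \mathcal Hyp_!=\pi_!e^{-F}=\mathbb D\pi_+\mathbb De^{-F},$$
where $\mathbb D$ is the duality functor. We use left modules; the right modules of \cite{FL} are obtained by tensoring with $\omega_{\mathbb V}$. Set
\begin{equation}\label{eq:v}
v=d!\int_{\Delta_\infty\cap\mathfrak C}\prod_{\alpha\in\Phi^+}\frac{\lambda(H_\alpha)^2}{\rho(H_\alpha)^2}\,\mathrm d\lambda .
\end{equation}
Here $H_\alpha$ is the coroot of $\alpha$, $\rho$ is half the sum of the positive roots, and $\Lambda$ has covolume $1$ for $\mathrm d\lambda$. The following is the main theorem of Fu and Li \cite[Theorem 0.10]{FL}.

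\begin{theorem}\label{thm:main}
Assume that $\iota$ is quasi-finite. Then $\mathcal Hyp_+$ and $\mathcal Hyp_!$ are holonomic $\mathcal D_{\mathbb V}$-modules, placed in degree $0$. Over $\mathbb V^{\mathrm{gen}}$ they are integrable connections of rank at most $v$.
\end{theorem}

For the arithmetic application, let $R$ be a Dedekind domain of characteristic $0$ with finite residue fields at maximal ideals, and take for $K$ an algebraic closure of its fraction field. Suppose $G$ and the $\rho_j$ come from a split reductive group over $R$ and representations on projective $R$-modules of finite rank. Let $U\subset\mathbb V_R$ be the complement of the closure of the degenerate locus of the generic fiber. Write $\mathcal L_\psi$ for the Artin--Schreier sheaf. From Theorem \ref{thm:main} we recover \cite[Theorems 0.11 and 4.7]{FL}.

\begin{theorem}\label{thm:sum}
Assume that $\iota$ is quasi-finite over $R$. For all but finitely many maximal ideals $\mathfrak m$ of $R$, and every nontrivial additive character $\psi$ of $k=R/\mathfrak m$, the following hold.
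\begin{enumerate}[(i)]
\item On $U_k$, the sheaf $R^i\pi_!F^*\mathcal L_\psi$ is zero for $i\neq d$, and is lisse of rank at most $v$ for $i=d$.
\item For every finite extension $k'$ of $k$ and every $A\in U(k')$,
$$\Big|\sum_{g\in G(k')}\psi\big(\mathrm{Tr}_{k'/k}f_A(g)\big)\Big|\leq v\,|k'|^{d/2}.$$
\end{enumerate}
In particular, if $A\in\mathbb V(R)$ is nondegenerate over $K$, then the estimate holds for its reduction modulo all but finitely many $\mathfrak m$.
\end{theorem}

\subsection{Earlier work and the method}
Let $X$ be the closure of $\iota(G)$ in $\mathbb V$. In \cite{FL}, a toroidal resolution is used to realize $\mathcal Hyp_!$ as a direct summand of a module built from the dualizing sheaf of the normalization of $X$. The rank of that module is bounded by homogenization and intersection theory, using the theorem that spherical varieties are Cohen--Macaulay. The treatment of Li and Liu \cite[\S1]{LL} relies on the same summand and the same Cohen--Macaulay property. Fu, Li and Liu \cite{FLL} develop a $p$-adic version, which estimates the sums without excluding any prime. We do not reprove that refinement.

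We work instead with $\mathcal Hyp_+$, whose presentation can be read off from the de Rham complex. Let $\delta=\prod_j\det\rho_j$. We deform the differential $\mathrm d-\mathrm df_A$ to
$$z\,\mathrm d-\mathrm df_A-s\,\mathrm d\delta/\delta$$
and obtain a coherent sheaf on $\mathbb V^{\mathrm{gen}}\times\mathbb A^2$. At $(z,s)=(1,n)$, with $n$ a large integer, it surjects onto $\mathcal Hyp_+$. At $(z,s)=(0,1)$, its fiber is the coordinate ring of the critical scheme of $f_A+\log\delta$ on $G$. The term $\log\delta$ keeps the critical points away from the boundary of $X$, and for this reason the singularities of $X$ play no role. Besides basic commutative algebra and $\mathcal D$-module theory, the proof of Theorem \ref{thm:main} uses only the Cartan decomposition, the Peter--Weyl theorem and the Weyl dimension formula.

The ingredients have precedents. The filtration argument for coherence is the usual one for hypergeometric systems \cite{A,Kap,FL,LL}. Lemma \ref{lem:boundary}(i) is contained in Kapranov's description of the orbits \cite{Kap}. Lemma \ref{lem:count} is the upper bound in Kazarnovskii's theorem \cite{Kaz}, and the approach through Hilbert functions is that of \cite{Br,KK}. We include proofs of both lemmas. Degenerating twisted cohomology to functions on a critical scheme is a familiar idea; see \cite{S,MT}. Twisting by a large power of a character is used for tori in \cite{SW,F}, and the term $s\,\mathrm d\delta/\delta$ was suggested by Ginzburg's formula for the characteristic cycle of a localization \cite{Gi}.

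Section 1 gives the presentation of $\mathcal Hyp_+$ and proves holonomicity. Section 2 contains the two lemmas just mentioned. Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:sum} is deduced from it in Section 4. Throughout, $\iota$ is assumed quasi-finite.

\section{The de Rham complex}

\subsection{}
Let $x_1,\ldots,x_m$ and $a_1,\ldots,a_m$ be linear coordinate systems on $\mathbb V$ that are dual under $\langle\;,\;\rangle$. We regard the $x_i$ also as functions on $G$ through $\iota$, so that $F=\sum_ia_ix_i$. An element $\xi$ of $\mathfrak h=\mathrm{Lie}(H)$ defines a vector field $L_\xi$ on $G$ and a linear map $x\mapsto\xi x$ on $\mathbb V$. They satisfy
\begin{equation}\label{eq:LF}
L_\xi F=\langle A,\xi x\rangle,\qquad x=\iota(g).
\end{equation}
As $\xi$ runs through a basis of $\mathrm{Lie}(G)\times0$, the $L_\xi$ form a basis of the tangent bundle of $G$.

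\begin{proposition}\label{prop:dR}
$\mathcal Hyp_+$ is a holonomic module placed in degree $0$, and
\begin{equation}\label{eq:pres}
\Gamma(\mathbb V,\mathcal Hyp_+)=\mathcal O(G\times\mathbb V)\Big/\sum_{\xi\in\mathfrak h}(L_\xi-L_\xi F)\,\mathcal O(G\times\mathbb V),
\end{equation}
where $\partial_{a_i}$ acts by $\partial/\partial a_i-x_i$.
\end{proposition}

\begin{proof}
Direct images preserve holonomicity \cite[Theorem 3.2.3]{HTT}, so $\mathcal Hyp_+$ has holonomic cohomology. The direct image under a projection is computed by the relative de Rham complex \cite[Proposition 1.5.28]{HTT}. Since $G$ is affine, $\mathcal Hyp_+$ therefore corresponds to
\begin{equation}\label{eq:dR}
\big(\Omega^\bullet(G)[a_1,\ldots,a_m],\ \mathrm d_G-\theta\wedge\big)[d],\qquad\theta=\sum_ia_i\,\mathrm dx_i,
\end{equation}
with the stated action of $\partial_{a_i}$.

The homomorphism $G\to\prod_j\mathrm{GL}(V_j)$ has finite kernel and the characteristic is $0$, so the $\mathrm dx_i$ generate $\Omega^1_G$. Locally on $G$, after renumbering, $\mathrm dx_1,\ldots,\mathrm dx_d$ is a basis. The components of $\theta$ in this basis have the form $a_i+\sum_{j>d}b_{ij}a_j$ $(1\leq i\leq d)$ with $b_{ij}\in\mathcal O_G$, and they form a regular sequence. Hence the Koszul complex with differential $\theta\wedge$ is exact on $p$-forms for $p<d$. Let a $p$-form with $p<d$ be a cocycle of (\ref{eq:dR}), of degree $n$ in $a$. Its part of degree $n$ is killed by $\theta\wedge$, so equals $\theta\wedge\eta$ with $\eta$ homogeneous of degree $n-1$ in $a$. Adding the coboundary of $\eta$ lowers the degree. By induction the cocycle is a coboundary.

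It remains to compute the top cohomology. Let $\omega$ be a bi-invariant volume form on $G$. Its contractions $\omega_\xi$ with the $L_\xi$ are closed, and they generate $\Omega^{d-1}(G)$ over $\mathcal O(G)$. Now (\ref{eq:pres}) follows from
\[(\mathrm d_G-\theta\wedge)(u\,\omega_\xi)=(L_\xi u-uL_\xi F)\,\omega.\qedhere\]
\end{proof}

\section{Calculation on the group}

\subsection{}
Embed $\mathbb V$ in $\mathbb P(K\oplus\mathbb V)$ by $x\mapsto[1:x]$. Let $\overline X$ be the closure of $X$, and let $X_\infty=\overline X-X\subset\mathbb P(\mathbb V)$. For $x\in\mathbb V$, let $\delta(x)$ be the product of the determinants of its $N$ components. Under $H$, the function $\delta$ transforms by a character. If $c:\mathfrak h\to K$ is the differential of this character, then on $G$ we have
$$L_\xi\delta=c(\xi)\delta.$$
The subgroup $\iota(G)$ is closed in $\prod_j\mathrm{GL}(V_j)$, so $\iota(G)=\{x\in X:\delta(x)\neq0\}$. The morphism $G\to\iota(G)$ is finite.

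\begin{lemma}\label{lem:boundary} ${}$
\begin{enumerate}[(i)]
\item $X_\infty$ consists of the points $[he(\tau)]$, where $h\in H$ and $\tau$ is a nonempty face of $\Delta_\infty$ with $0\notin\tau$.
\item If $x\in X$ and $\delta(x)=0$, then there is $\xi\in\mathfrak h$ with $\xi x=0$ and $c(\xi)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a cocharacter of $T$. Viewed as a linear function on $\Delta_\infty$, it attains its minimum $b\leq0$ along a face $\tau$, and every nonempty face arises in this way. Multiplying homogeneous coordinates by $t^{-b}$, we find
$$p_\mu:=\lim_{t\to0}\,[1:\iota(\mu(t))]=
\begin{cases}
[1:e(\tau)]&\text{if }0\in\tau,\\
[0:e(\tau)]&\text{if }0\notin\tau.
\end{cases}$$
In the second case $e(\tau)\neq0$, because the vertices of $\tau$ are weights.

Every $p\in\overline X$ is the limit of $[1:\iota(\gamma(t))]$ for some $\gamma\in G(K((t)))$. To see this, normalize a curve through $p$ that meets $\iota(G)$, and lift the resulting $K((t))$-point to $G$ after replacing $t$ by a root of $t$. The Cartan decomposition (\cite{IM}; see also \cite[Ch.~2, \S1]{MFK}) states that
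$$G(K((t)))=\bigcup_\mu G(K[[t]])\,\mu(t)\,G(K[[t]]).$$
Writing $\gamma=g_1(t)\mu(t)g_2(t)^{-1}$, we get $p=(g_1(0),g_2(0))p_\mu$. Thus $\overline X=\bigcup_\mu Hp_\mu$, and (i) follows.

Since $c$ is invariant under the adjoint action, it suffices to prove (ii) when $[1:x]=p_\mu$. Then $b=0$ and $x=e(\tau)$. So $\mu$ is nonnegative on all weights of the $V_j$, and it is positive on at least one because $x$ is not invertible. Take $\xi=(\mathrm d\mu(1),0)$. We have $\xi x=0$ as $\mu$ vanishes on $\tau$. Moreover $c(\xi)$ is the sum of the values of $\mu$ on the weights, counted with multiplicity, and this is a positive integer.
\end{proof}

\begin{corollary}\label{cor:gen}
A point $A$ lies in $\mathbb V^{\mathrm{gen}}$ if and only if the linear forms $x\mapsto\langle A,\xi x\rangle$ $(\xi\in\mathfrak h)$ have no common zero on $X_\infty$. The set $\mathbb V^{\mathrm{gen}}$ is open and stable under multiplication by $K^*$.
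\end{corollary}

\begin{proof}
The function $h\mapsto\langle A,he(\tau)\rangle$ is critical at $h$ exactly when all these forms vanish at $he(\tau)$. So the criterion follows from Lemma \ref{lem:boundary}(i). It is unchanged by scaling $A$, and it is an open condition because $X_\infty$ is projective.
\end{proof}

Let $E\subset\mathcal O(G)$ be the span of $1,x_1,\ldots,x_m$, and let $E^n$ be the span of the products of $n$ elements of $E$. These subspaces are $H$-stable, and $\mathcal O(X)=\bigcup_nE^n$.

\begin{lemma}\label{lem:count}
If $u_1,\ldots,u_d\in E$ generate an ideal $I$ of finite codimension $r$ in $\mathcal O(G)$, then $r\leq v$.
\end{lemma}

\begin{proof}
At each common zero, the $u_i$ form a system of parameters of a regular local ring, hence a regular sequence. Therefore $\bigoplus_nI^n/I^{n+1}$ is the polynomial ring over $\mathcal O(G)/I$ on the classes of the $u_i$ \cite[Theorems 16.2 and 17.4]{Mat}. Let $w_1,\ldots,w_r\in\mathcal O(G)$ lift a basis of $\mathcal O(G)/I$. Then the products $w_iu_1^{n_1}\cdots u_d^{n_d}$ are linearly independent over $K$, since their initial forms are.

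Let $G$ act on $\mathcal O(G)$ by right translation. Choose a finite dimensional submodule $W$ containing the $w_i$, and let $\Sigma$ be its set of weights. The weights of $E$ lie in $\Delta_\infty$, so those of $E^nW$ lie in $n\Delta_\infty+\Sigma$. By the Peter--Weyl theorem, each irreducible representation occurs in $\mathcal O(G)$ with multiplicity equal to its dimension. The Weyl dimension formula now gives
$$r\binom{n+d}{d}\leq\dim E^nW\leq\sum_{\lambda\in\Lambda\cap\mathfrak C\cap(n\Delta_\infty+\Sigma)}\ \prod_{\alpha\in\Phi^+}\frac{(\lambda+\rho)(H_\alpha)^2}{\rho(H_\alpha)^2}.$$
The summand is a polynomial in $\lambda$ of degree $2|\Phi^+|=d-\dim T$, and its leading form is the integrand of (\ref{eq:v}). For $\epsilon>0$ and $n$ large, the points $\lambda/n$ lie in the $\epsilon$-neighborhood of $\Delta_\infty$. Divide by $n^d$ and let $n\to\infty$. By convergence of Riemann sums, $r/d!$ is at most the integral of this leading form over the part of that neighborhood lying in $\mathfrak C$. Letting $\epsilon\to0$ gives $r\leq v$.
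\end{proof}

\section{The rank of hypergeometric $\mathcal D$-modules}

\subsection{A two-parameter family}
The ring $\mathcal O(G)$ is a finite module over $\mathcal O(\iota(G))=\mathcal O(X)[\delta^{-1}]$. Choose a finite dimensional $H$-stable subspace $M_0$ that generates it, and put
$$M_n=E^nM_0,\qquad M=\bigcup_nM_n=\mathcal O(X)M_0.$$
Then $M[\delta^{-1}]=\mathcal O(G)$, and each $M_n$ is finite dimensional and stable under the $L_\xi$. Let $z,s$ be coordinates on $\mathbb A^2$. By (\ref{eq:LF}), the operators
$$\nabla_\xi=zL_\xi-L_\xi F-s\,c(\xi)\qquad(\xi\in\mathfrak h)$$
act on $\mathcal O_{\mathbb V\times\mathbb A^2}\otimes_KM$, and they are $\mathcal O_{\mathbb V\times\mathbb A^2}$-linear. Let $\mathcal Q$ be the quotient by the sum of their images. It is a quasi-coherent sheaf, whose fiber at $(A,z,s)$ is
$$Q(A,z,s)=M\Big/\sum_{\xi\in\mathfrak h}\big(zL_\xi-L_\xi f_A-s\,c(\xi)\big)M.$$
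The operators depend linearly on $(A,z,s)$, so
\begin{equation}\label{eq:scale}
Q(tA,tz,ts)=Q(A,z,s)\qquad(t\in K^*).
\end{equation}

\begin{lemma}\label{lem:coh}
The sheaf $\mathcal Q$ is coherent on $\mathbb V^{\mathrm{gen}}\times\mathbb A^2$.
\end{lemma}

\begin{proof}
The graded $K[x_1,\ldots,x_m]$-module $\mathrm{Gr}\,M=\bigoplus_nM_n/M_{n-1}$ is generated in degree $0$. If a polynomial vanishes on $X$, then its leading form agrees on $X$ with a polynomial of smaller degree, and so kills $\mathrm{Gr}\,M$. These leading forms cut out $X_\infty$ in $\mathbb P(\mathbb V)$.

Let $\mathrm{Spec}\,B$ be an affine open subset of $\mathbb V^{\mathrm{gen}}\times\mathbb A^2$. Consider the ideal of $B[x_1,\ldots,x_m]$ generated by the above leading forms and by the $\langle A,\xi x\rangle$. By Corollary \ref{cor:gen}, its zeros all have $x=0$. By the Nullstellensatz, it contains a power of $(x_1,\ldots,x_m)$. Hence for large $n$,
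$$B\otimes\mathrm{Gr}_nM=\sum_\xi\langle A,\xi x\rangle\,(B\otimes\mathrm{Gr}_{n-1}M).$$
By (\ref{eq:LF}), the operator $\nabla_\xi+\langle A,\xi x\rangle$ preserves $B\otimes M_{n-1}$. So for large $n$,
$$B\otimes M_n=B\otimes M_{n-1}+\sum_\xi\nabla_\xi(B\otimes M_{n-1}).$$
Thus a single $M_n$ generates $\Gamma(\mathrm{Spec}\,B,\mathcal Q)$ over $B$.
\end{proof}

\begin{lemma}\label{lem:crit}
For $A\in\mathbb V^{\mathrm{gen}}$, we have $\dim Q(A,0,1)\leq v$.
\end{lemma}

\begin{proof}
We have $Q(A,0,1)=M/JM$, where $J\subset\mathcal O(X)$ is the ideal generated by the functions
$$u_\xi=\langle A,\xi x\rangle+c(\xi)\in E\qquad(\xi\in\mathfrak h).$$
By Lemma \ref{lem:boundary}(ii), they have no common zero on $X$ at which $\delta$ vanishes. So $\delta$ is a unit modulo $J$, and
$$M/JM=(M/JM)[\delta^{-1}]=\mathcal O(G)/J\mathcal O(G).$$
On $G$, the function $u_\xi$ is the value of the $1$-form $\mathrm df_A+\mathrm d\delta/\delta$ on $L_\xi$. Hence $J\mathcal O(G)$ is already generated by the $d$ functions $u_\xi$ with $\xi$ in a basis of $\mathrm{Lie}(G)\times0$. It has finite codimension by Lemma \ref{lem:coh}, so Lemma \ref{lem:count} applies.
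\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dR}, $\mathcal Hyp_+$ is a holonomic module, and in particular (\ref{eq:pres}) is finitely generated over the Weyl algebra. The images in (\ref{eq:pres}) of the spaces $\mathcal O(\mathbb V)\otimes\delta^{-n}M$ are stable under $\partial/\partial a_i-x_i$. They therefore form an increasing chain of submodules, whose union is the whole module. So there is $n_0$ such that the image is the whole module for all $n\geq n_0$. Since
$$(L_\xi-L_\xi F)(\delta^{-n}u)=\delta^{-n}\big(L_\xi-L_\xi F-n\,c(\xi)\big)u,$$
multiplication by $\delta^{-n}$ induces surjections of $\mathcal O_{\mathbb V}$-modules
$$\mathcal Q|_{\mathbb V\times\{(1,n)\}}\twoheadrightarrow\mathcal Hyp_+\qquad(n\geq n_0).$$
By Lemma \ref{lem:coh}, $\mathcal Hyp_+$ is $\mathcal O$-coherent on $\mathbb V^{\mathrm{gen}}$, and hence is an integrable connection there \cite[Theorem 1.4.10]{HTT}. Its rank $r$ is constant, because $\mathbb V^{\mathrm{gen}}$ is open in a vector space.

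Fix $A\in\mathbb V^{\mathrm{gen}}$. For $z\in K^*$ we have $A/z\in\mathbb V^{\mathrm{gen}}$, so (\ref{eq:scale}) and the above surjections give
$$\dim Q(A,z,nz)=\dim Q(A/z,1,n)\geq r\qquad(n\geq n_0).$$
These points $(z,nz)$ are Zariski dense in $\mathbb A^2$. The fiber dimension of a coherent sheaf is upper semicontinuous, so $\dim Q(A,z,s)\geq r$ for all $(z,s)$. By Lemma \ref{lem:crit},
$$r\leq\dim Q(A,0,1)\leq v.$$

Finally, $\mathbb De^{-F}=e^F$ and $F(g,-A)=-F(g,A)$. So $\mathcal Hyp_!$ is the dual of the pullback of $\mathcal Hyp_+$ by $A\mapsto-A$, a map that preserves $\mathbb V^{\mathrm{gen}}$. Duality takes holonomic modules to holonomic modules, and integrable connections to their dual connections \cite[\S2.6]{HTT}. This gives the assertions for $\mathcal Hyp_!$.
\end{proof}

\section{Application to exponential sums}

We use the notation of Theorem \ref{thm:sum}. To \emph{shrink} means to remove finitely many closed points from $\mathrm{Spec}\,R$. We first shrink so that $\ell$ is invertible and the $V_j$ are free.

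\begin{proposition}\label{prop:lisse}
After shrinking, the sheaves $R^i\pi_!F^*\mathcal L_\psi$ are lisse on $U_k$ for every $k=R/\mathfrak m$, and they vanish there for $i\neq d$.
\end{proposition}

\begin{proof}
Define $\overline X\subset\mathbb P=\mathbb P(R\oplus\mathbb V_R)$ as the closure of $\iota(G_R)$, and let $X_\infty$ be its part at infinity. The points $A$ for which the forms $\langle A,\xi x\rangle$ have a common zero on $X_\infty$ make up a closed subset of $\mathbb V_R$. By Corollary \ref{cor:gen} it misses the generic fiber of $U$, so after shrinking it misses $U$. From now on we work over $\bar k$.

The sheaf $\mathcal G=\iota_!\overline{\mathbb Q}_\ell$ on $\mathbb V$ is $H$-equivariant. We indicate pullbacks by their arguments. Let $\mathcal K$ be the extension by zero of $\mathcal G(x)\otimes\mathcal L_\psi(\langle A,x\rangle)$ from $\mathbb V\times U$ to $\mathbb P\times U$. Its direct image on $U$ is $R\pi_!F^*\mathcal L_\psi$. We use three standard facts on local acyclicity \cite[Th.\ finitude, 2.16 and Appendice]{SGA}. For any variety $Y$, a constructible sheaf on $Y\times U$ pulled back from $Y$ is locally acyclic over $U$. Local acyclicity is local for the smooth topology on the source, and is preserved by tensoring with a lisse sheaf. The higher direct images of a locally acyclic sheaf under a proper morphism are lisse.

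It thus suffices to check that $\mathcal K$ is locally acyclic over $U$. This is clear on $\mathbb V\times U$, and also outside $\overline X\times U$, where $\mathcal K=0$. To treat $X_\infty\times U$, put $\mathbb V'=(\mathbb A^1\times\mathbb V)-\{0\}$ and consider
$$\mathbb P\times U\xleftarrow{\ \sigma\ }H\times\mathbb V'\times U\xrightarrow{\ \phi\ }\mathbb A^1\times\mathbb V'\times U,$$
$$\sigma(h,x_0,x,A)=([x_0:hx],A),\qquad\phi(h,x_0,x,A)=(\langle A,hx\rangle,x_0,x,A).$$
The map $\sigma$ is smooth and surjective. The map $\phi$ is smooth along $\sigma^{-1}(X_\infty\times U)$, since at each such point some $\langle A,\xi hx\rangle$ is nonzero. Let $y$ be the first coordinate on the target of $\phi$, and let $\mathcal K'$ be the extension by zero of $\mathcal G(x/x_0)\otimes\mathcal L_\psi(y/x_0)$ from $\{x_0\neq0\}$. Equivariance of $\mathcal G$ gives $\sigma^*\mathcal K\cong\phi^*\mathcal K'$. As $\mathcal K'$ is pulled back from $\mathbb A^1\times\mathbb V'$, the local acyclicity follows.

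For the vanishing we use perversity, as in \cite{FL}. Since $\iota$ is affine and quasi-finite, $\mathcal G[d]$ is perverse \cite[4.1.3]{BBD}. So is its Fourier transform \cite[1.3.2.3]{L}, which is $R\pi_!F^*\mathcal L_\psi[d+m]$. A perverse sheaf with lisse cohomology on a smooth variety of dimension $m$ is concentrated in degree $-m$.
\end{proof}

To find the rank we only need to compare Euler characteristics. The comparison is well known (cf.\ \cite{Katz} for the $\ell$-adic half), and we recall its proof.

\begin{lemma}\label{lem:euler}
Let $f\in\mathcal O(G_R)$. After shrinking, we have for all $\mathfrak m$ and all nontrivial $\psi$
$$\chi_c(G_{\bar k},f^*\mathcal L_\psi)=\chi\big(\Omega^\bullet(G_K),\mathrm d-\mathrm df\wedge\big).$$
\end{lemma}

\begin{proof}
Completing $R$ at a maximal ideal shows that $K$ embeds in some $\overline{\mathbb Q}_p$, hence in $\mathbb C$. We show that both sides equal $\chi(G(\mathbb C))-\chi(f^{-1}(t))$ for general $t\in\mathbb C$.

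A lisse sheaf (resp.\ a connection) of rank $n$ on a dense open $C\subset\mathbb A^1$ has Euler characteristic $n\chi(C)$ minus the sum of its Swan conductors (resp.\ irregularities) at the points of $\mathbb P^1-C$. These are the formulas of Grothendieck--Ogg--Shafarevich \cite[2.2.1]{L} and Deligne \cite[II 6.21]{D1}. Consider a constructible sheaf (resp.\ holonomic module) on $\mathbb A^1$ of generic rank $n$ that is tame (resp.\ regular) at $\infty$. Twisting it by $\mathcal L_\psi$ (resp.\ $e^{-t}$) does not change the contributions of the finite points, and it raises the conductor (resp.\ irregularity) at $\infty$ from $0$ to $n$. So the twist lowers the Euler characteristic by $n$.

Apply this to the cohomology modules of $f_+\mathcal O_{G_{\mathbb C}}$, which are regular \cite[Theorem 6.1.5]{HTT}. Their generic ranks are the Betti numbers of $f^{-1}(t)$. The projection formula then gives the claimed value for the right side.

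The sheaves $R^if_!\overline{\mathbb Q}_\ell$ on $\mathbb A^1_R$ are constructible and commute with base change. After shrinking, they are lisse outside the zeros of a monic polynomial. As $R$ has characteristic $0$, Abhyankar's lemma \cite[XIII 2.3 and 5.5]{SGA1} shows that they are tame at $\infty$ on every fiber. So the left side is $\chi_c(G_{\bar k})$ minus the alternating sum of their generic ranks. After shrinking again, both terms are the same as over $\mathbb C$, where they equal $\chi(G(\mathbb C))$ and $\chi(f^{-1}(t))$ by Artin's comparison theorem and Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
If $A\in\mathbb V(R)$ is nondegenerate over $K$, then the inverse image of $U$ under $A:\mathrm{Spec}\,R\to\mathbb V_R$ is a nonempty open set. So $A\in U(R)$ after shrinking, and the last assertion follows from (ii).

We may assume $U$ is nonempty. Since $R$ is infinite, such an $A$ exists; fix one. Over $\mathbb V^{\mathrm{gen}}$, the complex (\ref{eq:dR}) is a flat resolution of a vector bundle of rank $r\leq v$, by Theorem \ref{thm:main}. It therefore remains a resolution after specializing at $A$, and Lemma \ref{lem:euler} gives $\chi_c(G_{\bar k},f_A^*\mathcal L_\psi)=(-1)^dr$. As $U_k$ is connected, the lisse sheaf $R^d\pi_!F^*\mathcal L_\psi$ of Proposition \ref{prop:lisse} has rank $r$. This proves (i).

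Now let $A\in U(k')$ be arbitrary. By (i) and the Grothendieck trace formula, the sum in (ii) is $(-1)^d$ times the trace of Frobenius on $H^d_c(G_{\bar k},f_A^*\mathcal L_\psi)$, a space of dimension $r\leq v$. The eigenvalues have absolute value at most $|k'|^{d/2}$ by Deligne's theorem \cite[3.3.1]{D2}. This proves (ii).
\end{proof}

\end{document}
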